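# Nonsingular Lagrangians and Isochronicity of Coupled Liénard Type Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-coupled Liénard type oscillators generated from harmonic oscillators by a nonlocal transformation with a common coupling function $f$. For every $N\ge2$ and every nonzero polynomial $f$ with $f(0)=0$, we show that a nonsingular Lagrangian exists exactly when $f$ is linear and either the linear forces vanish or $f$ involves only the fast coordinate of a $2:1:\dots:1$ resonance. The Lagrangian and Hamiltonian are given explicitly. This settles a problem of Lakshmanan and Chandrasekar on the coupled modified Emden equations. We also find all analytic couplings that are isochronous for equal frequencies, and all those that are isochronous for every commensurate choice of frequencies.

## 1 Introduction

The substitution $U=xe^{\int x\,dt}$ turns the harmonic oscillator $\ddot U+\omega^2U=0$ into the modified Emden equation (MEE)

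$$\ddot x+3x\dot x+x^3+\omega^2x=0. \tag{1}$$

Its small oscillations all have period $2\pi/\omega$, and it follows from the nonstandard Lagrangian $(\dot x+x^2+\omega^2)^{-1}$ [2].

The construction extends to $N$ degrees of freedom [1,4]. Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ be real and let $f(0)=0$. Substituting $U=xe^{\int f(x)dt}$ in $\ddot U+\Lambda U=0$ gives

$$\ddot x+2f\dot x+(\dot f+f^2)x+\Lambda x=0,\qquad x\in\mathbb R^N. \tag{2}$$

With $u=\dot x+fx$, its solutions are

$$x=rU,\qquad u=r\dot U,\qquad \dot r=-rf(rU). \tag{3}$$

The choice $f=k\cdot x$ gives the coupled MEEs [3]. We ask which of the two properties of (1) survive.

A contact transformation maps the coupled MEEs to uncoupled oscillators [3], but it mixes positions with velocities. In the coordinates $x$, Lakshmanan and Chandrasekar [1, Sec. 4] give only a singular Lagrangian, for $N=2$ and $\lambda_1=\lambda_2$, and leave the construction of an appropriate Lagrangian and Hamiltonian open. A Hamiltonian was later found for a different two-dimensional MEE, which decouples under a linear change of coordinates [5]. An algorithm for finding Lagrangians of a given pair of equations is proposed in [6].

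Isochronicity is well understood for scalar polynomial Liénard equations [8,9]. For (2), the couplings $\sum k_ix_i^m$ with $m$ odd are isochronous [4], and other nonlinearities are raised there as a question. Related examples appear in [7]. We know of no earlier classification for either property.

We prove the following for all $N\ge2$. The terms are defined in Appendix A.

**Theorem 1.** Let $f\not\equiv0$ be a real polynomial with $f(0)=0$. System (2) has a nonsingular Lagrangian, possibly local and time dependent, if and only if

(a) $f=k\cdot x$ and $\Lambda=0$, or

(b) after relabelling, $f=k_1x_1$ and $\lambda_1=4\lambda_2=\dots=4\lambda_N$.

**Theorem 2.** Let $f$ be real analytic near the origin, with $f(0)=0$.

(a) For $\Lambda=\omega^2I$, $\omega>0$, system (2) is isochronous if and only if $f$ is homogeneous of odd degree, or $f=\phi(k\cdot x)$ with $\phi$ odd.

(b) It is isochronous for every commensurate choice of frequencies if and only if $f=\sum k_ix_i^m$ with $m$ odd, or $f=\phi(x_i)$ for one $i$, with $\phi$ odd.

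(c) For commensurate frequencies, it is Hamiltonian for some symplectic form near the equilibrium if and only if it is isochronous.

The paper is arranged as follows. Sec. 2 constructs the Lagrangian and Hamiltonian in the cases of Theorem 1, and Sec. 3 excludes all other cases. Sec. 4 proves Theorem 2. Sec. 5 lists what remains open.

## 2 Coupled MEEs: Lagrangian and Hamiltonian at the 2:1 resonance

In both cases of Theorem 1 there are linear coordinates $s=f(x)$ and $y\in\mathbb R^{N-1}$ in which (2) reads

$$\ddot s+3s\dot s+s^3+4\lambda s=0,\qquad \ddot y+2s\dot y+(\dot s+s^2+\lambda)y=0. \tag{4}$$

Case (a) is $\lambda=0$. Put

$$R_1=\dot s+s^2+4\lambda,\qquad R_2=2\dot s+s^2+4\lambda,\qquad \eta=\frac{2\dot y+sy}{R_2}.$$

The Lagrangian is

$$L=\frac1{\dot s+s^2+4\lambda}+\frac{|2\dot y+sy|^2}{4(2\dot s+s^2+4\lambda)}-\frac{|y|^2}4. \tag{5}$$

Its momenta are $p_y=\eta$ and $p_s=-R_1^{-2}-\frac12|\eta|^2$. Its Hessian determinant is $2R_1^{-3}(2/R_2)^{N-1}\ne0$. The Euler–Lagrange equations are

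$$\dot\eta=\tfrac12(s\eta-y),\qquad 2R_1^{-3}\dot R_1-\eta\cdot\dot\eta=-2sR_1^{-2}-\tfrac12\eta\cdot(s\eta-y).$$

By the first equation, the second reduces to $\dot R_1=-sR_1$. This is the equation for $s$ in (4), and it implies $\dot R_2=-2sR_2$. Differentiating $2\dot y+sy=R_2\eta$ now gives

$$2\ddot y+\dot sy+s\dot y=-\tfrac32s(2\dot y+sy)-\tfrac12R_2y,$$

which is the equation for $y$. This proves sufficiency in Theorem 1.

Where $R_1>0$, the Legendre transform of (5) is

$$H=\lambda|p_y|^2+\tfrac14|y-sp_y|^2+(s^2+4\lambda)\varrho-2\sqrt\varrho,\qquad \varrho=-p_s-\tfrac12|p_y|^2. \tag{6}$$

For $\lambda>0$, the invariant region $R_1,R_2>0$ contains the equilibrium and every periodic orbit, since such an orbit has a point with $\dot s=0$. Throughout this region $L$ is analytic with positive definite Hessian. The pairs $(y-sp_y,\,p_y)$ and $(s,-\varrho)$ are canonical, and they split (6) into $N-1$ harmonic oscillators and the scalar MEE Hamiltonian.

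## 3 General polynomial couplings: nonexistence of further Lagrangians

Throughout this section, (2) is assumed to have a nonsingular Lagrangian $L$. We write $v=\dot x$, $d=\deg f$, and $f_j$ for the homogeneous part of $f$ of degree $j$.

### 3.1 Helmholtz conditions and a trace identity

For a system $\ddot x=F(x,v)$, set $\Gamma=-\frac12F_v$ and $\Phi=-F_x-\Gamma^2-\dot\Gamma$, with dots denoting derivatives along the flow. The Helmholtz conditions [10,11] require that $g=L_{vv}$ satisfy $\dot g=g\Gamma+\Gamma^Tg$ and that $g\Phi$ be symmetric. Put $\nabla S=\dot S+[\Gamma,S]$. Differentiation gives the standard consequence that every $g\nabla^j\Phi$ is symmetric.

For (2), with $a=\partial f/\partial x$ and $\alpha=a\cdot x$,

$$\Gamma=fI+\tfrac12xa^T,\qquad \Phi=\Lambda+\tfrac32va^T+\tfrac12x\dot a^T+(f-\tfrac14\alpha)xa^T. \tag{7}$$

If $S_i^T=gS_ig^{-1}$ for $i=1,2,3$, transposition gives $\operatorname{tr}S_1S_2S_3=\operatorname{tr}S_1S_3S_2$. Hence

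$$T:=\operatorname{tr}\big(\Phi\,[\nabla\Phi,\nabla^2\Phi]\big)=0. \tag{8}$$

Since $T$ is a polynomial, (8) holds for all complex $x,v$. This identity is preserved by three operations on the pair $(f,\Lambda)$.

1. *Linear substitutions and time scalings.* These send $(f,\Lambda)$ to $(\tau^{-1}f\circ G,\ \tau^{-2}G^{-1}\Lambda G)$, where $G$ and $\tau$ may be complex.
2. *Limits of the coefficients.*
3. *Restriction to a plane $\Pi$ through the origin, when $\Lambda=0$.* For $x,v\in\Pi$, each $\nabla^j\Phi$ has range in $\Pi$ and restricts there to the corresponding matrix for $f|_\Pi$.

We represent a $2\times2$ matrix $S$, modulo scalars, by the triple
$$(B,A,C)=(S_{12},\,S_{11}-S_{22},\,S_{21}).$$
For $N=2$, $-T$ is the determinant of the triples of $\Phi$, $\nabla\Phi$ and $\nabla^2\Phi$.

### 3.2 Planar systems without linear force

Let $N=2$ and $\Lambda=0$, with coordinates $(s,y)$. Take a solution (3) with $U=(t,\epsilon)$, $\epsilon\ne0$, and put $V=\dot U$, $b=ra$ and $\beta=b\cdot V$. Then $\alpha=b\cdot U$ and
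$$2\Phi=3Vb^T+U(\dot b-\tfrac12\alpha b)^T.$$
In the moving basis $(U,V)$, the ordinary time derivative $D$ and the operator $\nabla$ act by

$$D(B,A,C)=(\dot B,\ \dot A-2B,\ \dot C+A),$$
$$\nabla(B,A,C)=D(B,A,C)+\tfrac12(\alpha B-\beta A,\ 2\beta C,\ -\alpha C).$$

Define $K(B,A,C)=(B+\frac12\beta C,\ A+\frac12\alpha C,\ C)$, a map of determinant one. Then
$$2K\Phi=3Vb^T+U(\dot b+\alpha b)^T,$$
with triple $(\dot\beta+\alpha\beta,\ \dot\alpha+\alpha^2-4\beta,\ 3\alpha)$. Comparing components gives, for $S=(B,A,C)$,

$$K\nabla S=(D+\tfrac12\alpha)KS-C\,K\Phi .$$

Thus $-T=\det(K\Phi,DK\Phi,D^2K\Phi)$, which in a fixed basis is a Wronskian. Multiply $K\Phi$ by $e^{\int\alpha\,dt}$ and put $w=e^{\int\alpha\,dt}ra$. It follows from (8) that the three functions

$$3w_2+t\dot w_2,\qquad 3w_1+t\dot w_1-\epsilon\dot w_2,\qquad \dot w_1 \tag{9}$$

have zero Wronskian. Two types of coupling violate this condition.

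**(i) $f=s^jy^l$, with $j\ge l\ge1$ and $j\ge2$.** Here $\alpha=-(j+l)\dot r/r$. For $\epsilon=1$ we may therefore take $w=(jt^{j-1},lt^j)$. The functions (9) are
$$l(j+3)t^j,\qquad j(j+2-l)t^{j-1},\qquad j(j-1)t^{j-2},$$
and their Wronskian is nonzero.

**(ii) $f=s^d+\gamma s^jy^l+O(y^{l+1})$, with $\gamma\ne0$, $l\ge1$ and $j+l<d$.** At $\epsilon=0$, equation (3) has the solution $r_0^{-d}=d\,t^{d+1}/(d+1)$. Take $r(1)=r_0(1)$ and let $\epsilon\to0$. Near $t=1$, with all derivatives,

$$w_1\to d\,t^{d-1},\qquad \epsilon^{1-l}w_2\to\gamma l\,r_0^{j+l-d}t^j=\mathrm{const}\cdot t^\nu,$$

where $\nu=j+(d+1)(d-j-l)/d$. Since $0<d-j-l<d$, the exponent $\nu$ is not an integer. After the first function is rescaled, (9) tends to nonzero multiples of $t^\nu$, $t^{d-1}$ and $t^{d-2}$. So the Wronskian is nonzero for small $\epsilon\neq0$.

### 3.3 Reduction of the coupling

Taking $G=\kappa I$, $\tau=\kappa^d$ and $\kappa\to\infty$ shows that $(f_d,0)$ satisfies (8).

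Suppose that $d\ge3$ and that $f_d$ is not a multiple of a power of a linear form. On a generic complex plane it has at least two distinct linear factors. One of them, $y$, has multiplicity $l\le d/2$, so the restriction is $\gamma s^{d-l}y^l+O(y^{l+1})$ with $\gamma\ne0$. The scaling $y\to\epsilon y$, $\tau=\gamma\epsilon^l$ leads to type (i) as $\epsilon\to0$, a contradiction.

Suppose next that $f_d$ is a multiple of $s^d$ for a linear form $s$, which can be taken real. Normalize $f_d=s^d$ and complete $s$ to coordinates $(s,y)$. Assume that $f$ depends on $y$. Each monomial of degree $j$ in $s$ and degree $l\ge1$ in $y$ has $j+l<d$. Let $\delta\in(1,d]$ be the least value of $(d-j)/l$ among them, and take

$$G=\operatorname{diag}(\kappa,\kappa^\delta,\dots,\kappa^\delta),\qquad \tau=\kappa^d,\qquad \kappa\to\infty .$$

The transformed $\Lambda$ is $O(\kappa^{\delta-1-2d})$ and tends to zero. Exactly the monomials with $j+\delta l=d$ survive. Restriction to the plane spanned by the $s$ axis and a generic $y$ direction gives type (ii), again a contradiction.

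Therefore either $d=2$ and $f_2$ has rank at least two, or $f=\phi(k\cdot x)$.

### 3.4 Quadratic couplings of rank at least two

Here we also use that $g$ is a Hessian. A limit of nonsingular Hessians may be singular, so we first derive a condition from which $g$ has been eliminated. We work in an eigenframe of $\Phi$, as is usual in the inverse problem [12].

Fix $t$ and $x$. Let $\partial_X$ denote differentiation along a complex vector field $X$ on velocity space. The tensor $(\partial_Xg)(Y,Z)$ is totally symmetric.

Let $e_1,e_2$ be eigenvector fields for two simple eigenvalues of $\Phi$, each normalized by a fixed linear equation. Let $\xi^1,\xi^2$ be the corresponding left eigenvectors, with $\xi^i(e_i)=1$. Since $g\Phi$ is symmetric, $g(e_i,\cdot)=g_i\xi^i$ with $g_i\ne0$. Since $g\nabla\Phi$ is symmetric,

$$\frac{g_2}{g_1}=\frac{\xi^1((\nabla\Phi)e_2)}{\xi^2((\nabla\Phi)e_1)}. \tag{10}$$

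We consider only pairs for which both matrix elements in (10) are nonzero.

If $g(Z,e_i)\equiv0$, the symmetry $(\partial_Zg)(e_i,e_i)=(\partial_{e_i}g)(Z,e_i)$ reads

$$\partial_Zg_i=g_i\,\xi^i(2\partial_Ze_i-\partial_{e_i}Z)-g(Z,\partial_{e_i}e_i). \tag{11}$$

Taking $Z=e_{3-i}$ and using (10) expresses both quantities $\theta_i=\partial_{e_i}\log g_1$ through the equation of motion alone.

Now put
$$P=I-e_1\xi^1-e_2\xi^2,\qquad Z=P[e_1,e_2],\qquad Z'=P\,\partial_{e_1}e_1 .$$
The symmetry $(\partial_{e_1}g)(Z',e_2)=(\partial_{e_2}g)(Z',e_1)$ gives

$$g(Z,\partial_{e_1}e_1)=g(Z',[e_1,e_2])=g_1\xi^1(\partial_{e_2}Z')-g_2\xi^2(\partial_{e_1}Z').$$

Apply the commutator $[e_1,e_2]$ to $\log g_1$ and use (11). The result is

$$\partial_{e_1}\theta_2-\partial_{e_2}\theta_1-\sum_i\xi^i([e_1,e_2])\,\theta_i
=\xi^1(2\partial_Ze_1-\partial_{e_1}Z-\partial_{e_2}Z')+\frac{g_2}{g_1}\xi^2(\partial_{e_1}Z'). \tag{12}$$

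Both sides are algebraic functions of $(x,v)$ that do not involve $L$. Any branch can be continued to a generic real point in the domain of $L$, where the derivation applies. Hence (12) holds at every complex point where its terms are defined.

For each real $\kappa>0$, the rescaled pair $(\kappa^{-2}f(\kappa x),\kappa^{-4}\Lambda)$ also has a nonsingular Lagrangian. Simple eigenvalues and their eigenvectors depend analytically on the coefficients. So (12) passes to the limit $(f_2,0)$ wherever its terms are defined for that pair.

Choose a complex plane $\Pi$ with coordinates in which $f_2=x^Tx$. On $\Pi$, use (7) with $\dot x=u-f_2x$ and $\dot u=-f_2u$ to obtain

$$\Phi=3ux^T+xu^T-3f_2xx^T,\qquad \nabla\Phi=4\Psi-4f_2\Phi,\qquad \Psi=uu^T-(x^Tu)xx^T.$$

At $x=(1,0)$ and $u=(p,z)$,

$$\Phi=\begin{pmatrix}4p-3&z\\3z&0\end{pmatrix},\qquad \Psi=\begin{pmatrix}p^2-p&pz\\pz&z^2\end{pmatrix}.$$

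Near $(p,z)=(0,1)$, this $\Phi$ has two distinct nonzero eigenvalues, and the other eigenvalues of the full matrix are zero. Moreover $\Phi$ and $\Psi$ have no common eigenvector in $\Pi$. Thus (12) applies.

For $v\in\Pi$ the fields $e_1,e_2$ are tangent to $\Pi$. Hence $Z=Z'=0$ along $\Pi$, and the right side of (12) vanishes there. This means that the equations $\partial_{e_i}\log g_1=\theta_i$ are compatible on $\Pi$. A solution, with $g_2$ given by (10), defines a form $\sum g_i\xi^i\otimes\xi^i$ for which $\Phi$ and $\Psi$ are symmetric. This form is a Hessian, because in two dimensions (11) with $Z=e_{3-i}$ is the entire Hessian condition.

The two symmetry conditions force the form to be

$$e^{\mu}\begin{pmatrix}p^2+3z^2&-2pz\\-2pz&3p^2+z^2-2p\end{pmatrix}$$

for some function $\mu(p,z)$. With $\Delta=3(p^2+z^2)^2-2p(p^2+3z^2)$, the Hessian conditions become

$$\mu_p=\frac{2p^2+6z^2-8p(p^2+z^2)}{\Delta},\qquad \mu_z=\frac{12pz-8z(p^2+z^2)}{\Delta}.$$

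At $(0,1)$ they give $\partial_z\mu_p=-4$ and $\partial_p\mu_z=-4/3$. This contradiction excludes rank two or more.

### 3.5 Couplings depending on one linear form

Let $f=\phi(s)$ with $s=k\cdot x$. Put $c=\frac12\phi'$ and $E=\dot c+2c\phi-sc^2$. Then

$$\Phi=\Lambda+(3cv+Ex)k^T,\qquad \nabla S=\dot S+c[xk^T,S]. \tag{13}$$

Write $\hat k=\Lambda k$. There are three cases.

**(i) $k$ and $\hat k$ are independent, and $N\ge3$.** By induction, $\nabla^j\Phi=p_j\hat k^T+q_jk^T$ for $j\ge1$, where
$$p_1=cx,\qquad p_{j+1}=\dot p_j+c(k\cdot p_j)x .$$
Thus $p_2\equiv cv$ modulo $x$, and $p_3\equiv-c\Lambda x$ modulo $x$ and $v$. Symmetry of $g\nabla^j\Phi$ places every $p_j$ in the plane $g^{-1}\operatorname{span}(k,\hat k)$. So $x$, $v$ and $\Lambda x$ are dependent on an open set. This forces $\Lambda$ to be scalar, contrary to assumption.

**(ii) $k$ and $\hat k$ are independent, and $N=2$.** In the coordinates $s$ and $y=\hat k\cdot x$, the first row of $\Lambda$ is $(0,1)$, and

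$$\nabla(B,A,C)=(\dot B+csB,\ \dot A-2cyB,\ \dot C+cyA-csC).$$

The triple of $\Phi$ is $(1,\ 3c\dot s+Es+\mathrm{const},\ 3c\dot y+Ey+\mathrm{const})$. Applying $\nabla-cs$ once and twice gives triples $(0,A_1,C_1)$ and $(0,A_2,C_2)$, so (8) says $A_1C_2=A_2C_1$.

Since $\ddot s+y$ depends only on $s$ and $\dot s$, so does $A_1+(5c+sc')y$. Omitting terms free of $\dot y$, we find

$$A_2=-(5c+sc')\dot y+\cdots,\qquad C_1=(4\dot c-4c\phi-7sc^2)\dot y+\cdots,$$

while $C_2$ is at most linear in $\dot y$. At $\dot s=0$, the coefficient of $\dot y^2$ in $A_1C_2-A_2C_1$ is therefore
$$-c\,(5c+sc')\,(4\phi+\tfrac72s\phi').$$
Each factor is a nonzero polynomial, so this case is impossible.

**(iii) $k$ is an eigenvector of $\Lambda$.** Choose coordinates with $s=x_1$ and $\Lambda$ diagonal. Then $k^T$ is a left eigenvector of both $\Phi$ and $\nabla\Phi$, so $n=g^{-1}k$ is a right eigenvector of both, with the same eigenvalues. For $j\ge2$ put

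$$y=x_j,\qquad A=\lambda_1-\lambda_j+3c\dot s+Es,\qquad C=3c\dot y+Ey .$$

The $j$th rows of the two eigenvector equations are
$$Cn_1=An_j,\qquad (\dot C+cyA-csC)n_1=\dot An_j .$$
As $A\not\equiv0$ for each $j$, we have $n_1\ne0$ at generic points. Hence $A(\dot C+cyA-csC)=\dot AC$. The coefficient of $\dot y$ gives

$$4A(\dot c-c\phi-sc^2)=3c\dot A. \tag{14}$$

The terms in $\dot s^2$ give $4c'^2=3cc''$. If $c$ has degree $q$, this requires $4q^2=3q(q-1)$, so $q=0$. After rescaling $s$ we have $\phi=s$, and (14) becomes $\dot A+2sA=0$. The equation of motion for $s$ gives

$$\dot A+2sA=\tfrac12(\lambda_1-4\lambda_j)s .$$

Thus $\lambda_1=4\lambda_j$ for all $j\ge2$. Either $\Lambda=0$, or $\lambda_1$ is a simple eigenvalue and $k$ lies along one of the original axes. This completes the proof of Theorem 1. ∎

Theorem 1 also decides the second order members of the three coupled chains in [1]. The Riccati member, $f=a_1x_1+a_2x_2$, has the Lagrangian (5) with $\lambda=0$. The members with nonzero $f=a_1x_1^2+a_2x_2^2$ or $f=a_1x_1x_2$ have no nonsingular Lagrangian.

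## 4 Analytic couplings: isochronous oscillators and Hamiltonian structure

### 4.1 The return map

Rescale time so that $\lambda_i=\omega_i^2$ with positive integers $\omega_i$. Let $r(0)=\rho$ in (3). The time-$2\pi$ map is analytic and preserves each ray in $(x,u)$ space. So $f$ is isochronous exactly when $r(2\pi)=\rho$ for each $U$ and all small $\rho$.

Two sufficient conditions are classical [4,8,13].

(i) If $f$ is homogeneous of degree $m$, then $r^{-m}=\rho^{-m}+m\int_0^tf(U)\,dt$. So $f$ is isochronous if $f(U)$ always has zero mean.

(ii) Let $f=\phi(k\cdot x)$ with $\phi$ odd and $\Lambda k=\omega^2k$. Equation (3) is then invariant under time reflection about each zero of $k\cdot U$. Hence $r$ is even about each zero and has period $2\pi/\omega$.

These prove sufficiency in Theorem 2(a) and (b). For necessity we use the usual expansion of a return map [13]. For periodic functions of zero mean, define the antisymmetric pairing

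$$\langle F,G\rangle=\int_0^{2\pi}G(t)\int_0^tF(t')\,dt'\,dt .$$

Let $f=f^0+\sum_{j\ge n}h_j$, where $f^0$ is isochronous (possibly zero) and $h_j$ is homogeneous of degree $j$. Then

$$r(2\pi)=\rho-\rho^{n+1}\int_0^{2\pi}h_n(U)\,dt+O(\rho^{n+2}). \tag{15}$$

If $f^0$ begins with a term $f_m$ of degree $m<n$, and every $h_j(U)$ has zero mean, then

$$r(2\pi)=\rho+(n-m)\,\langle f_m(U),h_n(U)\rangle\,\rho^{m+n+1}+O(\rho^{m+n+2}). \tag{16}$$

To derive these, let $R(t,\sigma)$ solve (3) for $f^0$, so that $R(0,\sigma)=R(2\pi,\sigma)=\sigma$. Setting $r=R(t,\sigma(t))$ gives

$$\dot\sigma=-\sum_{j\ge n}h_j(U)\,R^{j+1}/R_\sigma .$$

Since $\sigma=\rho+O(\rho^{n+1})$, replacing $\sigma$ by $\rho$ on the right causes an error $O(\rho^{2n+1})$. This gives (15). Formula (16) follows from

$$R^{j+1}/R_\sigma=\sigma^{j+1}\Big[1-(j-m)\sigma^m\int_0^tf_m(U)\,dt'+O(\sigma^{m+1})\Big].$$

### 4.2 Equal frequencies

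Let $\Lambda=I$ and let $f$ be isochronous. For $U=a\cos t$, with $a$ a constant vector, the problem is one-dimensional. The odd part of $f$ on this line is isochronous by (ii), so (15) shows that there is no lowest even term. Thus $f$ is odd, and all $f_j(U)$ have zero mean.

The main step is the following.

**Lemma.** Let $p$ and $q$ be nonzero real forms of odd degrees $m<n$. If $\langle p(U),q(U)\rangle=0$ for all $U=a\cos t+b\sin t$, then $p=\ell^m$ and $q=\gamma\ell^n$ for a linear form $\ell$ and a constant $\gamma$.

*Proof.* Write $p(a+zb)=\sum p_iz^i$ and $q(a+zb)=\sum q_jz^j$, and put $C=\cos t$, $S=\sin t$. Replacing $b$ by $\epsilon b$ gives

$$\sum_{i,j}\epsilon^{i+j}p_iq_j\,\langle C^{m-i}S^i,\ C^{n-j}S^j\rangle=0. \tag{17}$$

The coefficient of $\epsilon$ is $(p_0q_1/n-p_1q_0/m)\int_0^{2\pi}C^{m+n}dt$. Hence $m\,p\,dq=n\,q\,dp$. On a connected open cone where $p>0$, we therefore have $p=h^m$ and $q=\gamma h^n$, with $\gamma\ne0$ and $h$ homogeneous of degree one. This finishes the case $m=1$.

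For $m\ge3$, choose $a$ in the cone with $h(a)=1$, and choose $b\in\ker dh(a)$. Then
$$h(a+zb)=1+\psi_2z^2+\psi_3z^3+\cdots,$$
so $p_1=q_1=0$, $p_3=m\psi_3$ and $q_3=\gamma n\psi_3$. A primitive of $C^{m-3}S^3$ is $C^m/m-C^{m-2}/(m-2)$. The coefficient of $\epsilon^3$ in (17) is thus

$$\gamma\psi_3\Big(\frac n{n-2}-\frac m{m-2}\Big)\int_0^{2\pi}C^{m+n-2}dt .$$

It follows that $\psi_3=0$, so the third derivative of $Q=h^2$ at $a$ vanishes on $\ker dh(a)$. It also vanishes whenever one argument is $a$, because the second derivatives of $Q$ are homogeneous of degree zero. Hence it vanishes entirely, and $Q$ is a quadratic form. Now $p^2=Q^m$ with $m$ odd, so unique factorization makes $Q$ the square of a linear form. ∎

Suppose $f$ is not homogeneous, and let $f_m$ and $f_n$ be its first two nonzero terms. Apply (16) with $f^0=f_m$. The lemma gives $f_m=\ell^m$ and $f_n=\gamma\ell^n$. The sum $f_m+f_n$ is an odd function of $\ell$, so it is isochronous and can serve as the next $f^0$. By induction every $f_j$ is a multiple of $\ell^j$. This proves Theorem 2(a).

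For example, $f=x_1+x_2^3$ is odd, so (2) is *PT* symmetric. Yet $U=(\cos t,\sin t)$ gives $r(2\pi)=\rho+\frac{3\pi}2\rho^5+O(\rho^6)$. The scalar criterion that $f$ be odd therefore fails for coupled systems.

### 4.3 Arbitrary commensurate frequencies

Suppose $f$ is isochronous for all integer frequencies but is not listed in Theorem 2(b). By part (a), it is either a homogeneous form containing a mixed monomial, or a nonlinear odd function of $k\cdot x$ with at least two $k_i$ nonzero. In both cases $f=f^0+f_n+\cdots$, where $f^0$ is zero or linear and $f_n$ contains a mixed monomial $\prod x_i^{\nu_i}$. By (i), $f^0$ is isochronous for all integer frequencies.

Relabel so that $\nu_1>0$, and choose

$$\omega_1=\nu_2+\dots+\nu_N,\qquad \omega_2=\dots=\omega_N=\nu_1,\qquad U_i=A_i\cos\omega_it .$$

The expansion of $\prod\cos^{\nu_i}\omega_it$ in exponentials has nonnegative coefficients and contains the frequency zero, so its mean is positive. Hence $\int_0^{2\pi}f_n(U)\,dt$ is a nonzero polynomial in the $A_i$. This contradicts (15) and proves Theorem 2(b).

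Formula (16) also applies to $f=x_1+x_1x_2+x_2^3$ with $(\omega_1,\omega_2)=(1,2)$, for which periodic motion was reported numerically in [4]. Taking $U=(\cos t,\sin2t)$ gives $r(2\pi)=\rho+\frac\pi2\rho^4+O(\rho^5)$. That system is not isochronous.

### 4.4 Hamiltonian description in general coordinates

Let $\varphi_t$ be the flow in the variables $\zeta=(x,u)$, and let $e^{tJ}$ be its linearization at the origin. If $f$ is isochronous, Bochner's average [14],

$$\Theta(\zeta)=\frac1{2\pi}\int_0^{2\pi}e^{-tJ}\varphi_t(\zeta)\,dt,$$

satisfies $\Theta'(0)=I$ and $\Theta\circ\varphi_t=e^{tJ}\Theta$. Pulling back the Hamiltonian structure of the harmonic oscillators gives one for (2).

Conversely, a Hamiltonian flow preserves a smooth volume. The map $\varphi_{2\pi}$ sends each ray monotonically into itself. Suppose it moves a point $\zeta_0$ close to the origin, and take a thin cone about the ray through $\zeta_0$, truncated at radius $|\zeta_0|$. Its image is strictly shorter along every ray, or strictly longer along every ray. Its volume changes, which is impossible. This proves Theorem 2(c). ∎

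## 5 Conclusion

The two-coupled MEEs with $f=k_1x_1+k_2x_2\not\equiv0$ have a nonsingular Lagrangian in exactly three cases:

- $\lambda_1=\lambda_2=0$;
- $k_2=0$ and $\lambda_1=4\lambda_2$;
- $k_1=0$ and $\lambda_2=4\lambda_1$.

Equations (5) and (6) give the Lagrangian and Hamiltonian. In particular, the singular Lagrangian of [1] for $\lambda_1=\lambda_2\ne0$ cannot be replaced by a nonsingular one. No nonlinear polynomial coupling with $f(0)=0$ admits one in any dimension $N\ge2$. Theorem 2 shows that the power sums of [4] are the only couplings in more than one coordinate that are isochronous for all commensurate frequencies.

We have not treated Lagrangians for nonpolynomial couplings, or systems with a different coupling $f_i$ in each component. The classification of isochronous couplings for a single fixed set of unequal frequencies also remains open.

## Appendix A: Terminology

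1. **Nonsingular Lagrangian.** A smooth function $L(t,x,\dot x)$ on some nonempty open set, with $\det L_{\dot x\dot x}\ne0$, whose Euler–Lagrange equations are equivalent to (2). Locally this is the same as a Hamiltonian $H(t,x,p)$ with $\det H_{pp}\ne0$ and with the $x_i$ as canonical coordinates.

2. **Commensurate frequencies.** All $\lambda_i=\omega_i^2$ are positive and all ratios $\omega_i/\omega_j$ are rational.

3. **Isochronous system.** All solutions starting sufficiently near $x=\dot x=0$ are periodic with the common period of the linear system.
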